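\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sV}{\mathcal{V}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{R\mspace{-2mu}\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
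\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Id}{\operatorname{Id}}

\begin{document}

\title[Formality of polystable sheaves: the classification]{The formality conjecture for polystable sheaves: a complete classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the smooth complex projective varieties on which the derived endomorphisms of every polystable sheaf are formal. In dimension at least two, they are the surfaces with nef anticanonical divisor, with the exception of Sakai's surfaces of additive type. We also prove that the moduli spaces of slope stable bundles on a polarised surface $(X,H)$ have only quadratic singularities if and only if $K_X\cdot H\le 0$.
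\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a smooth connected complex projective variety with an ample divisor $H$, canonical divisor $K$ and canonical sheaf $\omega$. We say that the \emph{formality conjecture holds on $X$} if the differential graded (DG) algebra $\RHom(\sF,\sF)$ is formal for every Gieseker polystable sheaf $\sF$, of any dimension. We call a surface \emph{of additive type} if it is rational, $-K$ is nef, and $|-K|$ consists of a single curve, which is either non-reduced or has a singular point that is not a node. These are the generalised Halphen surfaces of additive type of Sakai \cite{Sa}, and they include Okamoto's compactified spaces of initial conditions of the six Painlev\'e equations. Our main result is the following.

\begin{theorem}\label{thm.main1}
The formality conjecture holds on $X$ if and only if either $\dim X\le 1$, or $X$ is a surface with $-K$ nef which is not of additive type.

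In all the remaining cases there is a polystable sheaf $\sF$ such that $\RHom(\sF,\sF)$ is not even formal as a DG-Lie algebra. If $X$ is a surface, the Kuranishi family of this sheaf is not quadratic.
\end{theorem}

In particular the answer does not depend on $H$. The conjecture holds on all weak del Pezzo surfaces, on all relatively minimal rational elliptic surfaces, and on the projectivisation of every semistable rank two bundle over an elliptic curve. It fails on every surface of positive Kodaira dimension and on every blow-up of a K3 surface.

The problem originates in the work of Kaledin and Lehn \cite{KL} on K3 surfaces, see also \cite{Zh}. For these surfaces quadraticity was proved in \cite{AS,Yo} and formality by Budur and Zhang \cite{BZ}. Bandiera, Manetti and Meazzini showed that on an arbitrary surface quadraticity is equivalent to DG-Lie formality \cite{BMM1}, and then proved DG-Lie formality on the minimal surfaces of Kodaira dimension $0$ \cite{BMM2}. Manetti \cite{Ma} has recently upgraded the latter result to associative formality. Davison \cite{Da} proved formality in 2-Calabi--Yau categories, which covers compactly supported sheaves on open surfaces with trivial canonical bundle, and Chen, Pertusi and Zhao \cite{CPZ} treated Enriques categories. All these formality theorems concern situations where $\omega$ is trivial or torsion. In the opposite direction, arbitrary singularities occur on moduli spaces of stable sheaves on suitable varieties \cite{Va}, and Yamada \cite{Ya} found stable bundles on certain properly elliptic surfaces at which the equation of the moduli space does not reduce to its quadratic part.

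For sheaves of positive rank the answer does depend on the polarisation.

\begin{theorem}\label{thm.main2}
Let $X$ be a surface.
\begin{enumerate}
\item $\RHom(\sF,\sF)$ is formal for every torsion free polystable sheaf $\sF$ if and only if $K\cdot H<0$ or $K$ is numerically trivial.
\item $\RHom(\sF,\sF)$ is formal for every slope polystable vector bundle $\sF$ if and only if $K\cdot H\le 0$.
\item If $K\cdot H>0$, there is a slope stable vector bundle of rank three whose Kuranishi family is not quadratic.
\end{enumerate}
\end{theorem}

The positive statements rest on a criterion that is valid on every surface. Call a line bundle $L$ on a projective scheme $Y$ \emph{semisimple} if either it has finite order, or there is a line bundle $\sL$ on $Y\times\C^*$ such that $t\mapsto \sL_t$ is a homomorphism $\C^*\to\Pic(Y)$ whose image contains $L$. Call a member $\sF_i$ of a finite collection of sheaves \emph{periodic} if every $\sF_i\otimes\omega^m$, $m\ge 0$, is isomorphic to a member of the collection.

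\begin{theorem}\label{thm.main3}
Let $\sF_1,\ldots,\sF_k$ be coherent sheaves on a surface $X$, with $\End(\sF_i)=\C$ and $\Hom(\sF_i,\sF_j)=0$ for $i\ne j$. Assume that:
\begin{enumerate}
\item every nonzero map $\sF_j\to\sF_i\otimes\omega$ is an isomorphism;
\item $\omega|_Y$ is semisimple for every closed subscheme $Y$ supported on the union of the supports of the periodic members.
\end{enumerate}
Then $\RHom(\sF,\sF)$ is formal for every $\sF=\bigoplus_i\sF_i^{\oplus n_i}$.
\end{theorem}

We outline the proof. The minimal model of $\RHom(\sF,\sF)$ is encoded by a quiver with relations, and we remove the higher terms of the relations order by order, as in the noncommutative Darboux theorems for Calabi--Yau algebras \cite{VdB,KeL}. No Calabi--Yau structure is available here. Still, a change of variables allows us to rotate any path occurring in a relation, and a path through a non-periodic vertex disappears after finitely many rotations (Section~\ref{sec.quiver}). For the remaining paths, Serre duality expresses the obstruction in terms of the unipotent part of the functor $-\otimes\omega$, which vanishes by condition (2) (Section~\ref{sec.criterion}).

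This also explains the exception in Theorem~\ref{thm.main1}. When an anticanonical curve $D$ does not move, $\Pic^0(D)$ is an elliptic curve, $\C^*$ or $\C$, and in the last case $\omega|_D$ is unipotent. Surfaces with nef anticanonical divisor are treated in Section~\ref{sec.nef}, and the other counterexamples are constructed in Section~\ref{sec.obstr}.

\section{Ext-quivers and their relations}\label{sec.quiver}

\subsection{Preliminaries and notation}

Unless otherwise stated, formality means associative formality. It implies DG-Lie formality, which in turn implies that the Kuranishi family is \emph{quadratic} \cite{GM}: its base is defined, in suitable formal coordinates, by homogeneous quadrics. Conversely, for a polystable sheaf on a surface, quadraticity implies DG-Lie formality \cite[Theorem 1.1]{BMM1}.

In this section and the next, $X$ is a surface and $\sF_1,\ldots,\sF_k$ is a collection as in Theorem~\ref{thm.main3}, for which we assume only condition (1). Let $I$ be the set of indices $i$ such that $\sF_i\otimes\omega$ is isomorphic to a member $\sF_{\nu(i)}$ of the collection. The map $\nu\colon I\to\{1,\ldots,k\}$ is injective, and $\sF_i$ is periodic exactly when $i$ lies on a cycle of $\nu$. By Serre duality, $\Ext^2(\sF_i,\sF_j)$ is one-dimensional if $i\in I$ and $j=\nu(i)$, and is zero otherwise.

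Put $S=\bigoplus_i\C e_i$ and let $V$ be the $S$-bimodule with $e_iVe_j=\Ext^1(\sF_i,\sF_j)^\vee$. We fix a basis of each $e_iVe_j$ and call its elements \emph{arrows} from $i$ to $j$. Paths are written from left to right, and tensor powers of $V$ are taken over $S$. Let $R=\prod_{n\ge0}V^{\otimes n}$ and $\m=\prod_{n\ge1}V^{\otimes n}$.

Choose a strictly unital minimal $A_\infty$ model over $S$ of $\RHom(\bigoplus\sF_i,\bigoplus\sF_i)$. For degree reasons its only operations, besides multiplication by units, are the maps $(\Ext^1)^{\otimes n}\to\Ext^2$, $n\ge 2$. With the signs of the bar construction, their transposes assemble into \emph{relations}
\[ r_i\in e_i\m^2e_{\nu(i)},\qquad i\in I. \]
Write $r=\sum r_i$, let $q=\sum q_i$ be its quadratic part, and let $\Lambda$ be the quotient of $R$ by the closed ideal generated by the $r_i$. We use the following standard facts, see \cite[Section 7]{Ke} and \cite[Sections 4 and 6]{To}.

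\begin{itemize}
\item[(a)] Twisted complexes give an exact equivalence $M\mapsto\sF_M$ between finite dimensional nilpotent right $\Lambda$-modules and iterated extensions of the $\sF_i$. The simple module at $i$ corresponds to $\sF_i$.

\item[(b)] Write $M_i=Me_i$. The Hom complex of twisted complexes identifies $\Ext^2(\sF_M,\sF_N)$, naturally in $M$ and $N$, with the cokernel of
\[ d\colon\bigoplus_{x\colon j\to l}\Hom_\C(M_j,N_l)\longrightarrow\bigoplus_{i\in I}\Hom_\C(M_i,N_{\nu(i)}). \]
Here $x$ runs over the arrows, and each path $x_1\cdots x_s$ of $r_i$ contributes to $(d\xi)_i$, with its coefficient, the map
\[ m\mapsto\sum_{j=1}^s\xi_{x_j}(m\,x_1\cdots x_{j-1})\,x_{j+1}\cdots x_s. \]

\item[(c)] If $k=1$, the base of the Kuranishi family of $\sF_1$ is the formal spectrum of the abelianisation of $\Lambda$.
\end{itemize}

\subsection{Changing the minimal model}

The dual of the bar construction is the completed tensor algebra $\Gamma$ generated by $V$ and by elements $w_i$, $i\in I$, of degree $-1$, with differential $w_i\mapsto r_i$. Conjugating the differential by a continuous automorphism of $\Gamma$ over $S$, with linear part the identity, gives another minimal model. We say that \emph{the relations can be made quadratic} if some such automorphism turns $r$ into $q$. In that case the minimal model is formal over $S$, so $\RHom(\sF,\sF)$ is formal for every $\sF=\bigoplus\sF_i^{\oplus n_i}$.

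For $n\ge 3$ put $C_n=\bigoplus_{i\in I}e_iV^{\otimes n}e_{\nu(i)}$. Two kinds of automorphisms modify $r$ modulo $\m^{n+1}$ by an element of $C_n$:
\begin{itemize}
\item The substitution $x\mapsto x+\eta(x)$, where $\eta\colon V\to V^{\otimes(n-1)}$ is a bimodule map, adds $\eta(q)$. Here $\eta$ is extended as a derivation.
\item The substitutions $w_i\mapsto w_i+\sum uw_jv$, where the paths $u,v$ have total length $n-2$, add an arbitrary element of $C_n\cap(q)$. Here $(q)$ is the ideal generated by the $q_i$.
\end{itemize}
Let $B_n\subset C_n$ be the subspace spanned by these modifications. If
\begin{equation}\label{eq.step}
r\equiv q+c\pmod{\m^{n+1}},\qquad c\in C_n,
\end{equation}
and $c\in B_n$, then we can remove $c$. Infinite compositions of such steps, with $n$ increasing, converge. This proves:

\begin{lemma}\label{lem.induction}
Assume that $c\in B_n$ for every $n\ge 3$ and every minimal model satisfying \eqref{eq.step}. Then the relations can be made quadratic.
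\end{lemma}

\subsection{Rotation of paths}

For $i\in I$ and any $l$, the component $q_i^l\in e_iVe_l\otimes e_lVe_{\nu(i)}$ of $q_i$ is the Serre pairing between $\Ext^1(\sF_i,\sF_l)$ and $\Ext^1(\sF_l,\sF_i\otimes\omega)$. Hence it is nondegenerate, and
\[ q=\sum_a a\,a^*, \]
where $a$ runs over the arrows with source in $I$ and the elements $a^*$ form a basis of $\bigoplus_{i\in I}Ve_{\nu(i)}$. For $i,j\in I$ define an isomorphism $\tau\colon e_{\nu(j)}Ve_{\nu(i)}\to e_jVe_i$ by
\begin{equation}\label{eq.tau}
q_j^i=-\sum_{a\colon i\to\nu(j)}\tau(a^*)\,a .
\end{equation}
Define the \emph{rotation} $\rho\colon C_n\to C_n$ as follows: for a path $ux$ with last arrow $x$, set $\rho(ux)=\tau(x)u$ if the source of $x$ lies in $\nu(I)$, and $\rho(ux)=0$ otherwise.

Every $c\in C_n$ can be written as $\sum_a\eta(a)a^*$, for a unique bimodule map $\eta$ vanishing on the arrows with source outside $I$. For this $\eta$, formula \eqref{eq.tau} gives
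\begin{equation}\label{eq.rot}
\eta(q)=c-\rho(c).
\end{equation}
In particular $\rho(c)\equiv c\pmod{B_n}$.

\begin{proposition}\label{prop.periodic}
If the relations of the subcollection of periodic members can be made quadratic, then so can the relations of the whole collection. This applies in particular when there are no periodic members.
\end{proposition}

\begin{proof}
Let $J\subset R$ be the closed ideal spanned by the paths that visit a non-periodic vertex. The reduction of $r$ modulo $J$ gives the relations of the periodic subcollection. An automorphism that makes them quadratic extends to $\Gamma$ by fixing all the other generators. We may therefore assume $r-q\in J$.

The rotation replaces the sequence of vertices $(i_0,\ldots,i_{n-1},\nu(i_0))$ of a path by $(\nu^{-1}(i_{n-1}),i_0,\ldots,i_{n-1})$, or kills the path. Since $i_0$ is periodic if and only if $\nu(i_0)$ is, $\rho$ preserves $C_n\cap J$. Moreover $\rho^n$ either kills a path or applies $\nu^{-1}$ to all its vertices, and $\nu^{-1}$ can be iterated only finitely many times on a non-periodic vertex. Hence $\rho$ is nilpotent on $C_n\cap J$, and $1-\rho$ is invertible there.

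By \eqref{eq.rot}, every element of $C_n\cap J$ is thus of the form $\eta(q)$ with $\eta(V)\subset J$. The substitution defined by such an $\eta$ is the identity modulo $J$, so it preserves the condition $r-q\in J$. We can therefore remove the terms of $r-q$ order by order.
\end{proof}

\section{Serre duality and the formality criterion}\label{sec.criterion}

In this section all members of the collection are periodic. Then $\nu$ is a permutation, and $\tau$ extends to an automorphism of the tensor algebra with $\tau(e_{\nu(i)})=e_i$. By \eqref{eq.tau} we have $\rho(q)=-q$ (defining $\rho$ on $C_2$ by the same rule), and $\rho^n=\tau$ on $C_n$. In particular $\tau(q)=q$, so $\tau$ acts on the graded algebra $\Pi=\bigoplus_d\Pi_d=(\bigoplus_d V^{\otimes d})/(q)$.

Fix $n\ge 3$ and a minimal model satisfying \eqref{eq.step}. Then
\[ \Lambda_n:=\Lambda/\m^n=\Pi_0\oplus\cdots\oplus\Pi_{n-1}. \]
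Let $U$ be the space of bimodule maps $V\to\Pi_{n-1}$. Each $\eta\in U$ defines a derivation of $\Lambda_n$, and $\eta\mapsto\exp(\eta)=1+\eta$ embeds $U$ as a unipotent subgroup of $\Aut(\Lambda_n)$ normalised by $\tau$. Define
\[ T\colon U\to C_n/B_n,\qquad T(\eta)=\sum_a\eta(a)\,a^*. \]

\subsection{The automorphism induced by the canonical bundle}

The functor $-\otimes\omega$ permutes the $\sF_i$. It thus induces an exact autoequivalence $\Phi$ of the category of finite dimensional nilpotent $\Lambda$-modules. Since $\Phi$ preserves Loewy lengths, it restricts to $\Lambda_n$-modules.

\begin{lemma}\label{lem.serre}
On $\Lambda_n$-modules, $\Phi$ is isomorphic to restriction of scalars along an automorphism $\sigma=\exp(\eta)\tau$, where $\eta\in U$ satisfies $T(\eta)=nc$ in $C_n/B_n$.
\end{lemma}

\begin{proof}
Let $t_M\colon\Ext^2(\sF_M,\sF_M\otimes\omega)\to\C$ be the Serre trace. By (b) it lifts to a linear form on $\bigoplus_i\Hom_\C(M_i,(\Phi M)_{\nu(i)})$. This form is $f\mapsto\Tr(z_Mf)$ for a unique linear map $z_M\colon\Phi M\to M$ sending each $(\Phi M)_{\nu(i)}$ to $M_i$.

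For $g\colon M\to N$ and $f\in\Ext^2(\sF_N,\sF_M\otimes\omega)$ we have $t_M(fg)=t_N(\Phi(g)f)$. Hence $gz_M=z_N\Phi(g)$, that is, $z$ is natural. If $M$ is simple, then $t_M\neq0$ and $z_M$ is bijective. By exactness, $z_M$ is bijective for every $M$.

Identify $\Phi M$ with $M$ through $z_M$. The action of $\lambda\in\Lambda_n$ on $\Phi M$ is then an endomorphism of the forgetful functor, so it is right multiplication by a unique $\sigma(\lambda)\in\Lambda_n$. The map $\sigma$ is an algebra homomorphism with $\sigma(e_{\nu(i)})=e_i$. It is injective because $\Phi$ is essentially surjective, hence it is an automorphism.

Now $t_M$ vanishes on the image of $d$. By (b) and the cyclicity of the trace,
\[ 0=\Tr(d\xi)=\sum\sum_{j=1}^s\Tr\Bigl(m\mapsto\xi_{x_j}\bigl(m\,\sigma(x_{j+1}\cdots x_s)\,x_1\cdots x_{j-1}\bigr)\Bigr), \]
where the outer sum runs over the paths $x_1\cdots x_s$ of $r$, with their coefficients. Taking $M=\Lambda_n$ and $\xi$ arbitrary, we obtain
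\begin{equation}\label{eq.identity}
\sum\sum_{j=1}^s\sigma(x_{j+1}\cdots x_s)\,x_1\cdots x_{j-1}\otimes x_j=0\qquad\text{in }\Lambda_n\otimes_SV.
\end{equation}
Paths of length greater than $n$ do not contribute, and the contribution of $c$ lies in $\Pi_{n-1}\otimes V$. By \eqref{eq.tau}, the contribution of $q$ is
\[ \sum_a\bigl(a\otimes a^*+\sigma(a^*)\otimes a\bigr)=\sum_a(\sigma-\tau)(a^*)\otimes a. \]
Therefore $(\sigma-\tau)(V)\subset\Pi_{n-1}$, that is, $\sigma=\exp(\eta)\tau$ for some $\eta\in U$. The contribution of $c$ is then $c+\rho(c)+\cdots+\rho^{n-1}(c)$, while that of $q$ is
\[ \sum_a\eta(\tau(a^*))\otimes a=-\sum_a\eta(a)\otimes a^*. \]
Reducing \eqref{eq.identity} modulo $B_n$ gives $nc=T(\eta)$.
\end{proof}

\subsection{Semisimplicity}

The quotient $\Out(\Lambda_n)$ of $\Aut(\Lambda_n)$ by the inner automorphisms is a linear algebraic group.

\begin{lemma}\label{lem.semisimple}
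Under condition (2) of Theorem~\ref{thm.main3}, the class of $\sigma$ in $\Out(\Lambda_n)$ is semisimple.
\end{lemma}

\begin{proof}
Let $\sP=\sF_{\Lambda_n}$, so that $\End(\sP)=\Lambda_n$, and let $Y$ be the scheme-theoretic support of $\sP$. Let $G\subset\Pic(Y)$ be the group of the $L$ such that $\sP\otimes L\cong\sP$. An isomorphism $\alpha\colon\sP\to\sP\otimes L$ gives the automorphism $f\mapsto\alpha^{-1}(f\otimes1)\alpha$ of $\Lambda_n$, whose outer class does not depend on $\alpha$. This defines a homomorphism $\theta\colon G\to\Out(\Lambda_n)$. By Lemma~\ref{lem.serre}, $\omega|_Y$ lies in $G$ and $\theta(\omega|_Y)$ is the class of $\sigma^{-1}$.

If $\omega|_Y$ has finite order we are done. Otherwise it belongs to a family $\sL_t$, $t\in\C^*$, as in the definition of semisimplicity. The pairs $(t,\alpha)$, where $\alpha\colon\sP\to\sP\otimes\sL_t$ is an isomorphism, are the points of a scheme of finite type, which maps algebraically to $\C^*\times\Aut(\Lambda_n)$. Hence
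\[ \{(t,\theta(\sL_t))\mid\sL_t\in G\}\subset\C^*\times\Out(\Lambda_n) \]
is a constructible subgroup, and so a closed one. It injects into $\C^*$, so all its elements are semisimple.
\end{proof}

\begin{proposition}\label{prop.vanishing}
If the class of $\sigma$ in $\Out(\Lambda_n)$ is semisimple, then $c\in B_n$.
\end{proposition}

\begin{proof}
Let $\sigma=\sigma_s\sigma_u$ be the Jordan decomposition in $\Aut(\Lambda_n)$. By assumption $\sigma_u$ is inner. An inner automorphism acts trivially on $\Lambda_n/\m$ and by a scalar on each $e_i(\m/\m^2)e_j$. Being unipotent, $\sigma_u$ therefore acts trivially on the associated graded algebra. So $\tau=\operatorname{gr}\sigma=\operatorname{gr}\sigma_s$ is semisimple, and we can write
\[ \eta=\eta_0+(\eta_1-\tau\eta_1\tau^{-1}),\qquad \eta_0,\eta_1\in U,\quad\tau\eta_0=\eta_0\tau . \]
Then $\sigma=\exp(\eta_1)\exp(\eta_0)\,\tau\exp(-\eta_1)$. Since $U$ is commutative, $\sigma_u=\exp(\eta_0)$. The inner automorphisms form a closed subgroup with Lie algebra $\ad(\Lambda_n)$, so $\eta_0=\ad(u)$ for some $u$. We may take $u\in\Pi_{n-2}$, and $u$ commutes with $S$ because $\eta_0(S)=0$.

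It remains to check that $T$ kills both summands of $\eta$. Since $\tau(q)=q$, and $\tau=\rho^n$ acts trivially on $C_n/B_n$, we have $T(\tau\eta_1\tau^{-1})=\tau\,T(\eta_1)=T(\eta_1)$. Moreover, modulo $B_n$,
\[ T(\ad u)=uq-\sum_a a\,u\,a^*\equiv uq-\sum_a\tau(a^*)\,a\,u=uq+qu\equiv0. \]
Hence $nc=T(\eta)=0$ in $C_n/B_n$.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm.main3}.}
By Lemma~\ref{lem.semisimple}, Proposition~\ref{prop.vanishing} and Lemma~\ref{lem.induction}, the relations of the periodic subcollection can be made quadratic. Now apply Proposition~\ref{prop.periodic}.\qed

\section{Surfaces with nef anticanonical divisor}\label{sec.nef}

Throughout this section $X$ is a surface with $-K$ nef.

\subsection{Stable summands and the list of surfaces}

\begin{lemma}\label{lem.condition1}
The distinct stable summands $\sF_1,\ldots,\sF_k$ of a polystable sheaf satisfy condition (1) of Theorem~\ref{thm.main3}. If $\sF_i$ is periodic and one-dimensional, then $K\cdot C=0$ for every irreducible component $C$ of its support. If $K$ is not numerically trivial, no torsion free summand is periodic.
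\end{lemma}

\begin{proof}
If $K$ is numerically trivial or the sheaves are zero-dimensional, then $\sF_i\otimes\omega$ is stable with the same Hilbert polynomial as $\sF_i$, and the claim is clear. If $K$ is not numerically trivial, then $K\cdot H<0$, so $\Hom(\sF_j,\sF_i\otimes\omega)=0$ for torsion free summands.

In dimension one put $\mu(\sG)=\chi(\sG)/(H\cdot c_1(\sG))$, and let $\sG$ be the image of a nonzero map $\sF_j\to\sF_i\otimes\omega$. Since $\chi(\sG\otimes\omega^{-1})=\chi(\sG)-K\cdot c_1(\sG)\ge\chi(\sG)$, we have
\[ \mu(\sF_j)\le\mu(\sG)\le\mu(\sG\otimes\omega^{-1})\le\mu(\sF_i)=\mu(\sF_j). \]
By stability the map is an isomorphism, and $K\cdot c_1(\sF_i)=0$. As $-K$ is nef, $K$ has degree zero on each component of the support.
\end{proof}

The \emph{Atiyah surface} over an elliptic curve $E$ is $\proj(\sE)$, where $\sE$ is the nonsplit extension of $\Oh_E$ by itself. The next lemma is classical.

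\begin{lemma}\label{lem.list}
If $-K$ is not semiample, then one of the following holds.
\begin{enumerate}
\item There is $D\in|-K|$ which is a disjoint union of smooth elliptic curves, on each of which $\omega$ has degree zero and infinite order.
\item There is $D\in|-K|$ which is a cycle of rational curves (possibly an irreducible nodal curve), and $\omega|_D$ has multidegree zero and infinite order.
\item $X$ is an Atiyah surface.
\item $X$ is of additive type.
\end{enumerate}
\end{lemma}

\begin{proof}
A numerically trivial $K$ is torsion, and if $K^2>0$ then $-K$ is semiample by the base point free theorem. So $K^2=0$ and $K\cdot H<0$. Hence $X$ is either rational or a $\proj^1$-bundle over an elliptic curve.

We claim that $h^0(-mK)\le1$ for every $m>0$. Otherwise write $-mK=M+N$, with $M$ the mobile part. From $K^2=0$ and nefness we get $M^2=M\cdot N=N^2=0$. Then $|M|$ defines a fibration, and by Zariski's lemma $N$ is a rational combination of fibres. This makes $-K$ semiample.

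If $X$ is rational, Riemann--Roch now gives $|-K|=\{D\}$. We have $h^0(\Oh_D)=1$ and $\omega_D\cong\Oh_D$, and $K$ has degree zero on each component of $D$. If $D$ is not nodal we are in case (4). Otherwise $D$ is an elliptic curve or a cycle, and nontrivial line bundles of multidegree zero on $D$ have no cohomology. If $\Oh_D(D)$ had finite order $m$, the sequences
\[ 0\to\Oh((j-1)D)\to\Oh(jD)\to\Oh_D(jD)\to0,\qquad 1\le j\le m, \]
would give $h^0(mD)=2$. So we are in case (1) or (2).

If $X=\proj(\sE)$ over an elliptic curve, then $\sE$ is semistable, since a section with negative self-intersection has positive canonical degree. By \cite{At}, up to twist, $\sE$ is stable of degree one, or $\Oh\oplus L$ with $\deg L=0$, or the nonsplit self-extension of $\Oh$. If $\sE$ is stable or $L$ is torsion, the $\proj^1$-bundle becomes trivial after an isogeny, and $-K$ is semiample. If $L$ has infinite order, the two disjoint sections give case (1). The last bundle gives case (3).
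\end{proof}

\subsection{Formality}

On the Atiyah surface $\omega$ is not semisimple, and a separate argument is needed.

\begin{proposition}\label{prop.atiyah}
The formality conjecture holds on every Atiyah surface.
\end{proposition}

\begin{proof}
Let $\pi\colon X=\proj(\sE)\to E$ be the projection and $C$ the section with $\pi_*\Oh(C)=\sE$. Then $K=-2C$ and $\Oh_C(C)\cong\Oh_C$. No curve is disjoint from $C$, because such a curve would split $\sE$ after a finite pull-back, and finite pull-backs are injective on $H^1(\Oh_E)$. The sheaf $\omega|_{2C}$ is not trivial: indeed $\pi_*\Oh_{2C}\cong\Oh_E^{\oplus2}$, whereas $\pi_*\Oh_{2C}(2C)\cong\operatorname{Sym}^2\sE/\Oh_E\cong\sE$. It lies in the vector space $\ker(\Pic(2C)\to\Pic(C))$, so it has infinite order.

By Lemma~\ref{lem.condition1} and Theorem~\ref{thm.main3} we only have to consider one-dimensional sheaves, and by Proposition~\ref{prop.periodic} only their periodic summands $\sF_i$. These are supported on $C$. The natural map $\sF_i\to\sF_i(C)$ is a nilpotent map between stable sheaves of the same slope, so it vanishes. Thus the $\sF_i$ are stable vector bundles of the same slope on $C$. Distinct such bundles have no Ext groups between them on $C$, hence none on $X$, since the normal bundle is trivial. So we may assume that the collection consists of one stable bundle $\sV$ on $C$. There is an exact sequence
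\[ 0\to\Ext^1_C(\sV,\sV)\to\Ext^1_X(\sV,\sV)\to\Hom_C(\sV,\sV)\to0, \]
so there are two arrows $x,y$ and one relation.

A self-extension $\sG$ of $\sV$ that is not an $\Oh_C$-module is locally free on $2C$. Taking determinants shows that $\sG\otimes\omega\not\cong\sG$. By Lemma~\ref{lem.serre} with $n=3$, the transpose of $\tau$ therefore has only one eigenline, and $\tau$ is not diagonalisable. Up to a change of basis and a scalar, a nondegenerate tensor in two variables is either $xy-\lambda yx$, for which $\tau$ is diagonal, or
\[ q=xy-yx-y^2. \]
We are in the second case.

The monomials $x^ay^b$ form a basis of $\Pi$. If $\eta(x)=u$ and $\eta(y)=v$, then $\eta(q)=[u,y]+[x,v]-yv-vy$. Up to terms of lower degree in $x$, the choice $(u,v)=(x^{a+1}y^b,0)$ gives $(a+1)x^ay^{b+2}$, and the choice $(u,v)=(0,x^{n-1})$ gives $-2x^{n-1}y$. Hence $C_n/B_n$ is spanned by $x^n$, and in \eqref{eq.step} we may assume $c=\lambda x^n$.

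By (c), the moduli scheme of stable sheaves has at $\sV$ the completed local ring
\[ \C[[x,y]]/(-y^2+\lambda x^n+\text{terms of degree}>n). \]
If $\lambda\ne0$, this is an isolated curve singularity. But the sheaves $\sV\otimes L$, $L\in\Pic^0(C)$, form a curve through $\sV$ along which the tangent space has dimension two. So $\lambda=0$, and Lemma~\ref{lem.induction} applies.
\end{proof}

\begin{theorem}\label{thm.positive}
If $X$ is not of additive type, the formality conjecture holds on $X$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop.atiyah} we may assume that $X$ is not an Atiyah surface. By Lemma~\ref{lem.condition1} it is enough to check condition (2) of Theorem~\ref{thm.main3}. This is clear if $K$ is torsion, and also if the sheaf has dimension zero or two. So let $Z$ be the union of the supports of the periodic summands of a one-dimensional polystable sheaf; $K$ has degree zero on each component of $Z$.

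If $-K$ is semiample, the associated morphism contracts $Z$ to finitely many points. Then a power of $\omega$ is trivial on a neighbourhood of $Z$.

In cases (1) and (2) of Lemma~\ref{lem.list}, each connected component of $Z$ is either contained in $D$ or disjoint from $D$, and $\omega$ is trivial outside $D$.

In case (1), $Z$ is disjoint from $D$. Otherwise some periodic $\sF_i$ is supported on a component $C$ of $D$. Then $\sF_i|_C$ modulo torsion is a nonzero vector bundle invariant under tensoring by a positive power of $\omega$. Taking determinants, $\omega|_C$ has finite order, a contradiction.

In case (2) we have $H^1(\Oh_D(-jD))=0$ for every $j\ge1$. So the restriction $\Pic(mD)\to\Pic(D)$ is an isomorphism for every $m\geq 1$. The Poincar\'e bundle on $D\times\Pic^0(D)=D\times\C^*$ lifts to $mD\times\C^*$, because the obstructions lie in second cohomology groups, which vanish. Hence $\omega|_{mD}$ is semisimple. Taking the trivial family on the components of $Z$ disjoint from $D$, we obtain condition (2).
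\end{proof}

\subsection{Surfaces of additive type}

\begin{proposition}\label{prop.additive}
Let $X$ be of additive type, with $|-K|=\{D\}$. For every $p\in D$ the sheaf $\sF=\ker(\Oh_D\to\C_p)$ is stable, and the base of its Kuranishi family is the formal germ $(D,p)$. For a suitable $p$ this germ is not quadratic.
\end{proposition}

\begin{proof}
By Riemann--Roch $K^2=0$. So $K$ has degree zero on each component of $D$, and $X$ contains a $(-1)$-curve, which meets $D$ with intersection number one. In particular the numerical class of $D$ is primitive. By the Hodge index theorem every divisor $0<D'<D$ has $D'^2<0$, hence $\chi(\Oh_{D'})\ge1$.

If $0\ne\sG\subset\sF$ and $c_1(\sG)\ne D$, the saturation of $\sG$ in $\Oh_D$ is the kernel of $\Oh_D\to\Oh_{D'}$ for such a $D'$. Thus $\chi(\sG)\le-1=\chi(\sF)$ and $H\cdot c_1(\sG)<H\cdot D$. This proves stability.

Let $A$ be a local Artin $\C$-algebra. An $A$-point $p_A$ of $D$ lifting $p$ gives the deformation $\ker(\Oh_D\otimes A\to\Oh_{p_A})$ of $\sF$. Conversely, let $\sF_A$ be any deformation. Since $h^0(\sF)=0$ and $h^1(\sF)=1$, duality and base change show that $\Ext^1(\sF_A,\omega\otimes A)$ is free of rank one. A generator gives a sequence
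\[ 0\to\omega\otimes A\to\sG_A\to\sF_A\to0 \]
deforming $0\to\Oh(-D)\to\sI_p\to\sF\to0$. As $H^1(\Oh_X)=0$, the deformation $\sG_A$ of $\sI_p$ is the ideal sheaf of a unique $A$-point $p_A$ of $X$. As $h^0(-K)=1$, the map $\omega\otimes A\to\sG_A\subset\Oh_X\otimes A$ is a unit times the equation of $D$. So $p_A$ lies on $D$. The two constructions are mutually inverse.

The only quadratic germs of plane curves are the smooth germ, the node and the double line. If $D$ is reduced, it has a singular point which is not a node. If $D$ is not reduced, then, being connected and primitive, it is not a multiple of a smooth curve. It therefore has a point of multiplicity at least three.
\end{proof}

\section{Obstructions to formality}\label{sec.obstr}

\subsection{Massey products}

Let $\sG_0,\ldots,\sG_3$ be coherent sheaves, and let $a_i\in\Ext^1(\sG_{i-1},\sG_i)$ satisfy $a_2a_1=0$ and $a_3a_2=0$. The Massey product $\langle a_3,a_2,a_1\rangle$ is an element of
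\[ \Ext^2(\sG_0,\sG_3)\big/\bigl(a_3\Ext^1(\sG_0,\sG_2)+\Ext^1(\sG_1,\sG_3)\,a_1\bigr). \]

\begin{lemma}\label{lem.massey}
If $\langle a_3,a_2,a_1\rangle\ne0$, the DG-Lie algebra of derived endomorphisms of $\sG=\sG_0\oplus\cdots\oplus\sG_3$ is not formal.
\end{lemma}

\begin{proof}
Use a direct sum of resolutions. At the level of cochains $[a_2,a_1]=a_2a_1$, $[a_3,a_2]=a_3a_2$ and $[a_3,a_1]=0$. So the Lie triple Massey product of $a_1,a_2,a_3$ is represented by the same cocycle as the associative one. Its indeterminacy is $\sum_i[a_i,\Ext^1(\sG,\sG)]$, whose projection to $\Ext^2(\sG_0,\sG_3)$ is the associative indeterminacy. Hence the Lie Massey product does not contain zero, which is impossible in a formal DG-Lie algebra.
\end{proof}

\begin{lemma}\label{lem.jump}
On a surface, consider exact sequences of coherent sheaves
\[ 0\to\sA\xrightarrow{\varphi}\sB\otimes\omega\to\sQ\to0,\qquad 0\to\sG\xrightarrow{\iota}\widetilde\sG\xrightarrow{\pi}\sG\to0, \]
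with $\Hom(\sG,\sB\otimes\omega)=\Hom(\sA,\sG\otimes\omega)=0$. If some map $h\colon\sG\to\sQ$ does not extend along $\iota$, then the DG-Lie algebra of derived endomorphisms of $\sB\oplus\sG^{\oplus2}\oplus\sA$ is not formal.
\end{lemma}

\begin{proof}
By Serre duality $\Ext^2(\sB,\sG)=\Ext^2(\sG,\sA)=0$. Let $\alpha$ be the class of $\widetilde\sG$, let $\delta$ be the connecting map of the first sequence, and put $y=\delta(h)\in\Ext^1(\sG,\sA)$. Since $y\alpha=0$, we have $y=\tilde y\iota$ for some $\tilde y\in\Ext^1(\widetilde\sG,\sA)$. Since $\varphi y=0$, we have $\varphi\tilde y=z\pi$ for some $z\in\Ext^1(\sG,\sB\otimes\omega)$.

We claim that $z\notin\varphi\Ext^1(\sG,\sA)$. If $z=\varphi y'$, then $\tilde y-y'\pi=\delta(\tilde h)$ for some $\tilde h\colon\widetilde\sG\to\sQ$, and so $\delta(\tilde h\iota)=\delta(h)$. As $\Hom(\sG,\sB\otimes\omega)=0$, this gives $\tilde h\iota=h$, a contradiction.

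By Serre duality there is therefore $x\in\Ext^1(\sB,\sG)$ which pairs nontrivially with $z$ and trivially with $\varphi\Ext^1(\sG,\sA)$. Write $x=\pi\tilde x$. Up to sign, $\tilde y\tilde x$ represents $\langle y,\alpha,x\rangle$. The linear form $u\mapsto\Tr(\varphi u)$ on $\Ext^2(\sB,\sA)$ kills $y\Ext^1(\sB,\sG)$ and $\Ext^1(\sG,\sA)x$, and takes the value $\Tr(zx)\ne0$ on $\tilde y\tilde x$. Lemma~\ref{lem.massey} concludes the proof.
\end{proof}

\begin{proposition}\label{prop.examples}
Let $X$ be a surface.
\begin{enumerate}
\item If $-K$ is not nef, there is a one-dimensional polystable sheaf whose derived endomorphisms are not DG-Lie formal.
\item If $K\cdot H=0$ and $K$ is not numerically trivial, there is a torsion free polystable sheaf with the same property.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $C$ be an irreducible curve with $d=K\cdot C>0$, and let $f\colon C'\to C$ be its normalisation. Take a line bundle $L$ on $C'$ with $\chi(L)=0$, and distinct smooth points $p_1,\ldots,p_d$ of $C$. Put
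\[ \sA=f_*L,\qquad\sB=f_*\bigl(L(p_1+\cdots+p_d)\bigr)\otimes\omega^{-1},\qquad\sQ=\bigoplus_i\C_{p_i}. \]
For $m\gg0$ choose a smooth curve $\{g=0\}\ne C$ in $|mH|$ through $p_1$, and let $\sG$ be a line bundle on it with $\chi(\sG)=0$. The sheaves $\sA,\sB,\sG$ are stable with Euler characteristic zero. The two Hom spaces in Lemma~\ref{lem.jump} vanish, because the supports have no common component.

Choose $g'\in H^0(mH)$ with $g'(p_1)\ne0$, and extend $\sG$ to a line bundle on the curve $\{g+\varepsilon g'=0\}$ over $\C[\varepsilon]/(\varepsilon^2)$. Let $\widetilde\sG$ be its direct image on $X$. Near $p_1$ we have $\widetilde\sG\cong\Oh/(g^2)$ and $\iota(\sG)=g\widetilde\sG$. Hence a surjection $\sG\to\C_{p_1}\subset\sQ$ does not extend to $\widetilde\sG$, and Lemma~\ref{lem.jump} applies.

(2) By the Hodge index theorem $K^2<0$. Let $Z$ be a set of $-K^2$ distinct points, and put
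\[ \sA=\sI_Z,\qquad\sB=\omega^{-1},\qquad\sG=\omega\otimes\sI_Z,\qquad\sQ=\Oh_Z. \]
By Riemann--Roch, the stable sheaves $\sA,\sB,\sG$ have the same Hilbert polynomial. The two Hom spaces in Lemma~\ref{lem.jump} are contained in $H^0(\omega^{-1})$ and $H^0(\omega^2)$. These vanish because $K\cdot H=0$ and $K$ is not torsion.

Let $x,y$ be local coordinates at a point $p\in Z$. Let $\widetilde\sG$ be the first order deformation of $\sG$ that moves only $p$ and is given locally by the ideal $(x-\varepsilon,y)$. Then $\iota(y)=\varepsilon y=x\cdot y-y\cdot(x-\varepsilon)$ lies in $\m_p\widetilde\sG$. So a map $h\colon\sG\to\C_p\subset\sQ$ with $h(y)\ne0$ does not extend, and Lemma~\ref{lem.jump} applies again.
\end{proof}

\subsection{A stable bundle with non-quadratic Kuranishi family}

\begin{theorem}\label{thm.bundle}
Let $X$ be a surface with $\kappa:=K\cdot H>0$. There is a slope stable vector bundle of rank three on $X$ whose Kuranishi family is not quadratic.
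\end{theorem}

\begin{proof}
We construct a family of stable bundles along which the dimensions of the Ext groups are constant, while the rank of the Yoneda square drops. Degrees are taken with respect to $H$. Effective divisors of bounded degree form a bounded family, so a sufficiently large general set of points lies on none of them.

\emph{Step 1: the family.} Choose a finite set $W$ which, even after removing any one point, lies on no effective divisor of degree $\le\kappa$. The Serre construction \cite[Theorem 5.1.1]{HL} gives a vector bundle
\[ 0\to\Oh\xrightarrow{s}\sB\xrightarrow{\pi}\sI_W\to0. \]
We have $\sB^\vee\cong\sB$ and $H^0(\sB)=\C s$. Moreover $\Hom(\sB,N)=H^0(N)\,\pi$ for every line bundle $N$ of degree $\le\kappa$.

Next choose a finite set $Z'$, disjoint from $W$ and lying on no effective divisor of degree $\le\kappa$, such that
\begin{equation}\label{eq.Z}
\Hom(\sB,\omega^2\otimes\sI_{Z'\setminus\{z\}})=0\qquad\text{for every }z\in Z'.
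\end{equation}
Finally choose $Z''$, disjoint from $W\cup Z'$, with $|Z''|>4p_g+2h^1(\Oh_X)$, and put $Z=Z'\cup Z''$. Consider the extensions
\[ 0\to\sB\to\sF\xrightarrow{t}\omega\otimes\sI_Z\to0. \]
After choosing local coordinates, an extension class $e$ has a local component $e_z\in\sB|_z$ at each $z\in Z$. The sheaf $\sF$ is locally free if every $e_z$ is nonzero, and then $e_z$ spans the kernel of $\sB|_z\to\sF|_z$.

In the local-to-global sequence, the obstruction to prescribing the $e_z$ lies in $H^2(\sB\otimes\omega^{-1})=\Hom(\sB,\omega^2)^\vee$. By \eqref{eq.Z}, the components at the points of $Z''$ and at any one point of $Z'$ can thus be prescribed arbitrarily.

Let $\Omega\subset\Ext^1(\omega\otimes\sI_Z,\sB)$ be the open set where $e_z\ne0$ for $z\in Z''$ and $\pi(e_z)\ne0$ for $z\in Z'$. It contains a \emph{special} class, with $e_z=s(z)$ for all $z\in Z''$. A \emph{general} class has $\pi(e_z)\ne0$ for all $z\in Z$.

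\emph{Step 2: stability and Ext groups.} Let $e\in\Omega$. By the choice of $W$ and $Z'$:
\begin{itemize}
\item[$(\dagger)$] if $N$ is a line bundle of degree $\le\kappa$, a map $\sB\to N$ that kills $e_z$ for every $z\in Z'$ is zero.
\end{itemize}
This applies to the restriction of any map $\sF\to N$. Hence $\sF$ has no nonzero map to a line bundle of degree $\le\kappa/3$, and $\Hom(\sF,\omega)=\C t$. A line bundle of positive degree maps nontrivially neither to $\sB$ nor to $\omega\otimes\sI_Z$. Since $\sF$ has rank three and slope $\kappa/3$, it is slope stable. Also $H^0(\sF)=\C s$, so $h:=h^1(\sF)$ does not depend on $e$.

Let $\varphi=s\circ t\colon\sF\to\sF\otimes\omega$. We claim that
\begin{equation}\label{eq.hom}
\Hom(\sF,\sF\otimes\omega)=H^0(\omega)\cdot\Id\ \oplus\ \C\varphi .
\end{equation}
By \eqref{eq.Z}, any $\psi\colon\sF\to\sF\otimes\omega$ sends $\sB$ to $\sB\otimes\omega$. After subtracting an element of $H^0(\omega)\cdot\Id$, we may assume that $\psi(\sF)\subset\sB\otimes\omega$. By $(\dagger)$ we have $\pi\psi|_\sB=0$, so $\psi|_\sB$ takes values in $s\otimes\omega$. By $(\dagger)$ again, $\psi|_\sB=0$. Thus $\psi\in H^0(\sB)\,t=\C\varphi$, which proves \eqref{eq.hom}. In particular $\dim\Ext^1(\sF,\sF)$ does not depend on $e$.

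\emph{Step 3: the rank of the Yoneda square.} For $\alpha\in\Ext^1(\sF,\sF)$, the square $\alpha^2$ has trace zero, so it pairs trivially with $H^0(\omega)\cdot\Id$. By \eqref{eq.hom}, the Yoneda square therefore amounts to the single quadratic form
\[ Q(\alpha)=\Tr(\varphi\alpha^2)=\langle t\alpha,\alpha s\rangle. \]
This is the pull-back of the nondegenerate form given by Serre duality, along the map
\[ \Ext^1(\sF,\sF)\to H^1(\sF)\oplus\Ext^1(\sF,\omega),\qquad\alpha\mapsto(\alpha s,t\alpha). \]
If $\gamma$ is the dimension of the cokernel of this map, then
\begin{equation}\label{eq.rank}
2h-2\gamma\le\rk Q\le 2h-\gamma.
\end{equation}

To estimate $\gamma$, regard $t$ as a section of $\sF^\vee\otimes\omega$. The quotient $(\sF^\vee\otimes\omega)/t$ embeds in $\sB^\vee\otimes\omega$, so it is torsion free. Hence the tensor product of the complexes $\Oh\xrightarrow{s}\sF$ and $\Oh\xrightarrow{t}\sF^\vee\otimes\omega$ is a resolution
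\begin{equation}\label{eq.res}
0\to\Oh\to\sF\oplus(\sF^\vee\otimes\omega)\xrightarrow{\ \beta\ }\sF\otimes\sF^\vee\otimes\omega\to\sC\to0
\end{equation}
of $\sC=(\sF/s)\otimes\bigl((\sF^\vee\otimes\omega)/t\bigr)$. By Serre duality $\gamma=\dim\ker H^1(\beta)$. Let $U'$ be the cokernel of $H^0(\sF\otimes\sF^\vee\otimes\omega)\to H^0(\sC)$. Splitting \eqref{eq.res} into two short exact sequences gives an exact sequence
\[ H^1(\Oh)\to\ker H^1(\beta)\to U'\to H^2(\Oh). \]
Since $\varphi$ maps to zero in $H^0(\sC)$, \eqref{eq.hom} yields
\[ h^0(\sC)-2p_g\le\gamma\le h^0(\sC)+h^1(\Oh). \]

For the special class, both $s$ and $t$ vanish at each $z\in Z''$. The resolution \eqref{eq.res} is then minimal at $z$. So $\sC$ has projective dimension two, hence depth zero, at $z$, and it has a nonzero section supported there. Thus $\gamma\ge|Z''|-2p_g$.

For a general class, $s$ vanishes only on $W$ and $t$ only on $Z$. Then $\sC$ is torsion free, so it embeds in $(\sF/s)\otimes\sB^\vee\otimes\omega$. Since $\sF/s$ is an extension of $\omega\otimes\sI_Z$ by $\sI_W$, \eqref{eq.Z} gives $h^0(\sC)\le\dim\Hom(\sB,\omega)=p_g$. Thus $\gamma\le p_g+h^1(\Oh)$.

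By \eqref{eq.rank} and the choice of $Z''$, the rank of $Q$ at the special class is strictly smaller than at any general class.

\emph{Step 4: conclusion.} Let $\sF_0$ be the special bundle and $m=\dim\Ext^1(\sF_0,\sF_0)$. Let $M$ be the moduli scheme of stable sheaves; its completed local rings are the bases of the Kuranishi families \cite[Theorem 4.5.1]{HL}. Let $\Sigma\subset M$ be defined by the $(m-1)$-st Fitting ideal of the cotangent sheaf of $M$. At a point of embedding dimension $m$, this ideal is generated by the first partial derivatives of the Kuranishi equations, whose quadratic part is the Yoneda square. Hence every bundle $\sF$ of our family lies in $\Sigma$, and
\[ \dim T_\sF\Sigma=m-\rk Q. \]
If the Kuranishi family of $\sF_0$ were quadratic, the partial derivatives would be linear forms in suitable coordinates, and $\Sigma$ would be smooth at $\sF_0$. Then $\rk Q$ would be constant on a neighbourhood of the special class in the irreducible variety $\Omega$. This contradicts Step 3.
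\end{proof}

\subsection{Higher dimension}

\begin{proposition}\label{prop.higher}
If $n=\dim X\ge3$, there is a torsion free polystable sheaf on $X$ whose derived endomorphisms are not DG-Lie formal.
\end{proposition}

\begin{proof}
Take points $p\ne p'$ and local coordinates $x_1,\ldots,x_n$ at $p$. Let $Y$ be the length two subscheme at $p$ with ideal $(x_1^2,x_2,\ldots,x_n)$. The sheaves $\sG=\sI_{\{p,p'\}}$ and $\sI_Y$ are stable with the same Hilbert polynomial. We show that $\sG^{\oplus3}\oplus\sI_Y$ has the required property.

Let $\alpha\in\Ext^1(\sG,\sG)$ be the class that moves $p$ in the direction $\partial/\partial x_1$. This deformation is unobstructed, so $\alpha^2=0$. Define $h\colon\sG\to\Oh_Y$ by $h(x_2)=x_1$ and $h(x_j)=0$ for $j\ne2$, and let $\delta$ be the connecting map of $0\to\sI_Y\to\Oh\to\Oh_Y\to0$.

We compute over the local ring $A=\Oh_{X,p}$, with maximal ideal $\m_p$. Since $n\ge3$, we have $\Ext^1_A(\m_p,A)=0$. Therefore:
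\begin{itemize}
\item $\Ext^1_A(\m_p,\m_p)$ is spanned by the translations $\alpha=\alpha_1,\ldots,\alpha_n$;
\item $\delta\colon\Hom_A(\m_p,\Oh_Y)\to\Ext^1_A(\m_p,\sI_Y)$ is surjective;
\item $\delta\colon\Ext^1_A(\m_p,\Oh_Y)\to\Ext^2_A(\m_p,\sI_Y)$ is injective.
\end{itemize}
Resolve $\m_p$ by the truncated Koszul complex. The $\alpha_j$ are represented by the contraction operators, which square to zero. The complex $\RHom_A(\m_p,\Oh_Y)$ becomes $\Oh_Y\otimes\bigwedge^{\ge1}\langle\theta_1,\ldots,\theta_n\rangle$, with $\theta_j$ in degree zero and differential given by multiplication by $x_1\theta_1$. Up to sign, $\alpha_j$ acts on it by multiplication by $\theta_j$.

Here $h=x_1\theta_2$ and $h\theta_1=\pm d\theta_2$. So $h\alpha=0$, also globally because $Y$ is finite, and $\langle h,\alpha,\alpha\rangle$ is represented by $\pm\theta_1\theta_2$. The cocycles of degree zero are spanned by $\theta_1$ and the $x_1\theta_j$. Hence the coboundaries, the products $h\theta_j$, and the products of cocycles with $\theta_1$ are all divisible by $x_1$, while $\theta_1\theta_2$ is not. Thus $\langle h,\alpha,\alpha\rangle\ne0$ over $A$.

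By the properties of $\delta$ listed above, $\langle\delta h,\alpha,\alpha\rangle\ne0$ over $A$. This product is defined on $X$, and Massey products are compatible with localisation. So it is nonzero on $X$, and Lemma~\ref{lem.massey} applies.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm.main1}.}
If $\dim X\le1$, then $\Ext^i(\sF,\sF)=0$ for $i\ge2$, and a strictly unital minimal model over $S$ has no higher operations. If $\dim X\ge3$, apply Proposition~\ref{prop.higher}.

For surfaces, the positive part is Theorem~\ref{thm.positive}. The counterexamples are given by Proposition~\ref{prop.additive} and Proposition~\ref{prop.examples}(1). For each of them, failure of DG-Lie formality and failure of quadraticity are equivalent, as recalled at the beginning of Section~\ref{sec.quiver}.\qed

\medskip

\noindent\textbf{Proof of Theorem~\ref{thm.main2}.}
Item (3) is Theorem~\ref{thm.bundle}, and it settles (1) and (2) when $K\cdot H>0$. If $K\cdot H<0$, then $\Hom(\sF_j,\sF_i\otimes\omega)=0$ for the stable summands in both (1) and (2), and Theorem~\ref{thm.main3} gives formality.

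Assume $K\cdot H=0$. Item (1) follows from Theorem~\ref{thm.positive} if $K$ is numerically trivial, and from Proposition~\ref{prop.examples}(2) otherwise. For (2), a nonzero map between slope stable bundles of the same slope is an isomorphism, so the stable summands satisfy condition (1) of Theorem~\ref{thm.main3}. If one of them is periodic, taking determinants shows that $\omega$ is torsion. So condition (2) holds as well.\qed

\begin{remark}
The counterexamples are stable when $X$ is a surface of additive type or a surface with $K\cdot H>0$. When $-K$ is not nef and $K\cdot H\le0$, for instance on the Hirzebruch surface $\mathbb{F}_3$, ours are strictly polystable. We do not know whether a stable one always exists in that case.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} E. Arbarello, G. Sacc\`a, \emph{Singularities of moduli spaces of sheaves on K3 surfaces and Nakajima quiver varieties}, Adv. Math. \textbf{329} (2018).

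\bibitem{At} M. F. Atiyah, \emph{Vector bundles over an elliptic curve}, Proc. London Math. Soc. \textbf{7} (1957).

\bibitem{BMM1} R. Bandiera, M. Manetti, F. Meazzini, \emph{Deformations of polystable sheaves on surfaces: quadraticity implies formality}, Mosc. Math. J. \textbf{22} (2022); arXiv:1902.06486.

\bibitem{BMM2} R. Bandiera, M. Manetti, F. Meazzini, \emph{Formality conjecture for minimal surfaces of Kodaira dimension 0}, Compos. Math. \textbf{157} (2021).

\bibitem{BZ} N. Budur, Z. Zhang, \emph{Formality conjecture for K3 surfaces}, Compos. Math. \textbf{155} (2019).

\bibitem{CPZ} H. Chen, L. Pertusi, X. Zhao, \emph{Some remarks about deformation theory and formality conjecture}, arXiv:2402.06579.

\bibitem{Da} B. Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.

\bibitem{GM} W. M. Goldman, J. J. Millson, \emph{The homotopy invariance of the Kuranishi space}, Illinois J. Math. \textbf{34} (1990).

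\bibitem{HL} D. Huybrechts, M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press (2010).

\bibitem{KL} D. Kaledin, M. Lehn, \emph{Local structure of hyperk\"ahler singularities in O'Grady's examples}, Mosc. Math. J. \textbf{7} (2007).

\bibitem{Ke} B. Keller, \emph{Introduction to $A$-infinity algebras and modules}, Homology Homotopy Appl. \textbf{3} (2001).

\bibitem{KeL} B. Keller, J. Liu, \emph{Relative Calabi--Yau structures and ice quivers with potential}, arXiv:2307.16222.

\bibitem{Ma} M. Manetti, \emph{Lie formality of matrix algebras detects associative formality}, arXiv:2612.18805.

\bibitem{Sa} H. Sakai, \emph{Rational surfaces associated with affine root systems and geometry of the Painlev\'e equations}, Comm. Math. Phys. \textbf{220} (2001).

\bibitem{To} Y. Toda, \emph{Moduli stacks of semistable sheaves and representations of Ext-quivers}, Geom. Topol. \textbf{22} (2018); arXiv:1710.01841.

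\bibitem{Va} R. Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006).

\bibitem{VdB} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. \textbf{21} (2015).

\bibitem{Ya} K. Yamada, \emph{The Kodaira dimension and singularities of moduli of stable sheaves on some elliptic surfaces}, arXiv:1908.05027.

\bibitem{Yo} K. Yoshioka, \emph{Fourier--Mukai duality for K3 surfaces via Bridgeland stability condition}, J. Geom. Phys. \textbf{122} (2017).

\bibitem{Zh} Z. Zhang, \emph{A note on formality and singularities of moduli spaces}, Mosc. Math. J. \textbf{12} (2012).

\end{thebibliography}

\end{document}
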